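\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\mc}{\mathcal}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{hypothesis}{Hypothesis}

\numberwithin{equation}{section}

\title[Vector field bounds by factorization]{A factorization method for vector field bounds for wave equations with critical potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation $\partial_t^2u-\partial_x^2u+Vu=0$ on the half-line, with a potential that behaves like $-\frac14x^{-2}$ at infinity. We give a short proof of the theorem of Donninger and Krieger that, for nonresonant $V$, the energies of $(t\partial_t+x\partial_x)^mu$ and of all its derivatives are bounded uniformly in time. The zero energy solution turns the equation into a first-order system whose commutator with the scaling vector field is an integrable function. One local energy estimate, proved by differential inequalities, then yields the bounds at every order. No distorted Fourier transform is needed. We also show that the theorem fails for every resonant potential.
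\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent Energy bounds for solutions differentiated along the scaling vector field $S=t\partial_t+x\partial_x$ are a basic input in the stability analysis of nonlinear waves. Linearization at a static solution produces a potential, and the potential destroys the scaling symmetry on which such bounds normally rest. We are concerned with the Cauchy problem
\begin{equation}\label{eq:main}
\left\{\begin{array}{l}
\partial_t^2u(t,x)-\partial_x^2u(t,x)+V(x)u(t,x)=0,\\
u(0,\cdot)=f,\quad \partial_tu(0,\cdot)=g
\end{array}\right.
\end{equation}
on $\R_+=[0,\infty)$ with the boundary condition $\partial_xu(t,0)=0$. We write $A=-\partial_x^2+V$ for the Neumann realization on $L^2(\R_+)$. The following standing assumption is Hypothesis B of Donninger and Krieger \cite{DonKri16}.

\begin{hypothesis}\label{hyp}\hfill
\begin{itemize}
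\item $V\in C^\infty(\R)$ is real-valued and even.
\item There is an $\alpha>0$ such that $|\partial_x^j(x^2V(x)+\frac14)|\leq C_jx^{-\alpha-j}$ for all $x\geq1$ and $j\in\N_0$.
\item $A$ has no negative eigenvalues.
\end{itemize}
\end{hypothesis}

Since $V$ tends to zero, the essential spectrum of $A$ is $[0,\infty)$, and so $A\geq0$. The tail $-\frac14x^{-2}$ is that of radial waves in two space dimensions. It occurs in the stability problem for the catenoid \cite{DonKriSzeWon16}, for which the estimates of \cite{DonKri16} were developed.

\subsection{Main results}

Let $\phi$ be the solution of
\[ \phi''=V\phi,\qquad \phi(0)=1,\quad\phi'(0)=0. \]

\begin{definition}
We call $V$ \emph{resonant} if $\phi(x)=O(x^{\frac12})$ as $x\to\infty$, and \emph{nonresonant} if this fails.
\end{definition}

Our aim is a new proof of the central result of \cite{DonKri16}, which is Theorem 1.6 there.\footnote{Statements in \cite{DonKri16} are numbered as in the arXiv version.} We set $D:=x\partial_x$.

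\begin{theorem}[Vector field bounds]\label{thm:vf}
Let $V$ satisfy Hypothesis \ref{hyp} and be nonresonant. For all $k,\ell,m\in\N_0$ there is a constant $C_{k,\ell,m}$ such that the solution of Eq.~\eqref{eq:main} obeys
\begin{multline*}
\|\partial_t^\ell\sqrt A\,S^mu(t,\cdot)\|_{H^k(\R_+)}+\|\partial_t^\ell\partial_tS^mu(t,\cdot)\|_{H^k(\R_+)}\\
\leq C_{k,\ell,m}\sum_{j=0}^m\Big[\|\sqrt A\,D^jf\|_{H^{k+\ell}(\R_+)}+\|D^jg\|_{H^{k+\ell}(\R_+)}\Big]
\end{multline*}
for all $t\in\R$ and all even $f,g\in\mc S(\R)$.
\end{theorem}

In \cite[Remark 1.8]{DonKri16} it is suggested that nonresonance cannot be dropped. The tools of our proof confirm this.

\begin{theorem}[Failure in the resonant case]\label{thm:res}
Let $V$ satisfy Hypothesis \ref{hyp} and be resonant. Then there is no constant $C$ such that
\begin{equation}\label{eq:false}
\sup_{t\geq0}\|\sqrt A\,Su(t,\cdot)\|_{L^2(\R_+)}\leq C\Big[\|\sqrt Af\|_{L^2(\R_+)}+\|\sqrt A\,Df\|_{L^2(\R_+)}\Big]
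\end{equation}
holds for all solutions of Eq.~\eqref{eq:main} with even $f\in C_c^\infty(\R)$ and $g=0$.
\end{theorem}

\subsection{Related work}

The only earlier proof of Theorem \ref{thm:vf} that we know of is the original one. Building on \cite{SchSofSta10}, it constructs the distorted Fourier basis and the spectral measure of $A$ by matched Bessel asymptotics, with control of all derivatives. It then transfers $x\partial_x$ to the Fourier side and estimates the resulting singular integral operator and its iterated commutators. The distorted Fourier transform is also the basis of the recent transference estimates for Lorentz boosts in \cite{LPPSS26}.

The ingredients of our argument have well-known precedents. Absorbing commutator errors by local energy decay is standard, see e.g.~\cite{MetTatToh12}, and the link between resolvent bounds and space-time estimates goes back to Kato \cite{Kat66}. The factorization $A=Q^*Q$ is the classical Darboux transformation \cite{Dei78}. It is applied to wave equations in \cite{RodSte10,OhSha24,LPPSS26}, among many others. Closest in spirit is the work of Gautam \cite{Gau26} on radial waves $\varphi$ on small perturbations of $(2+1)$-dimensional Minkowski space. He shows that the energy does not control a local space-time integral of $\varphi$ itself, and he gets around this by estimating $r^{1/2}\partial_r\varphi$. This is our quantity $Qu$ in the model case $V=-\frac14x^{-2}$.

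Estimates from $L^1_xL^2_t$ to $L^\infty_xL^2_t$ were derived from elementary ODE bounds by Burq and Planchon \cite{BurPla06}; see also the pointwise energy method in \cite{DatSha22}. The corrected energy in Lemma \ref{lem:ode} is a version of the usual device for coefficients of bounded variation, cf.~\cite{Wei67}. The asymptotics of $\phi$ are in \cite[Lemma 2.1]{DonKri16}, and we reprove what we need. Our contribution is the observation that, for the first-order system, these ideas give Theorem \ref{thm:vf} with no loss.

\subsection{Method of proof}

If one commutes $S$ with Eq.~\eqref{eq:main}, the error is a multiple of the undifferentiated function $u$, which lacks the necessary integrability in time. As pointed out in \cite{DonKri16}, this defeats the direct approach. We therefore factor first and commute afterwards. The function $\phi$ is positive, and we set
\begin{equation}\label{eq:pq}
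p:=\phi'/\phi,\qquad Q:=\partial_x-p,\qquad q:=(xp)'.
\end{equation}
The pair $\Psi=(\partial_tu,Qu)$ solves a first-order system $P\Psi=0$ whose only variable coefficient is $p$, and $\|\Psi(t,\cdot)\|_{L^2}^2$ is twice the energy. With a constant matrix $J$ one has
\[ PS=(S+1)P+qJ. \]
The error now involves only $\Psi$. Moreover, the scale-invariant part $\frac1{2x}$ of $p$ does not contribute to $q$, and what remains is $O(x^{-1}\log^{-2}x)$. Thus $q$ is \emph{integrable}, and the error is handled by the estimate
\[ \|\Psi\|_{L^\infty_tL^2_x}+\|\Psi\|_{L^\infty_xL^2_t}\lesssim\|\Psi(0,\cdot)\|_{L^2}+\|P\Psi\|_{L^1_xL^2_t}, \]
which we prove in Section \ref{sec:led}. Induction on $m$ bounds $S^m\Psi$. Finally, a Hardy inequality lets us interchange $S$ and $Q$ at fixed time and so return to $S^mu$.

\subsection{Further discussion}

Nonresonance enters only through the Hardy inequality, Lemma \ref{lem:hardy}. That lemma is not needed for $m=0$, so we also recover the energy bounds \cite[Theorem 1.3]{DonKri16} for all $V$ in Hypothesis \ref{hyp}. We do not treat the dispersive estimates of \cite{DonKri16} or the particular local energy estimates stated there. No result of \cite{DonKri16} is used below. Apart from calculus, we rely only on basic facts about self-adjoint operators, finite speed of propagation, and the ordinary Plancherel theorem in $t$.

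\subsection{Notations and conventions}

We write $\langle x\rangle=(1+x^2)^{1/2}$. Implicit constants in $\lesssim$, $\simeq$ and $O(\cdot)$ may depend on $V$, on orders of differentiation, and on fixed coefficient functions. Norms in $x$ are taken over $\R_+$ and norms in $t$ over $\R$. In mixed norms the inner one is taken first, e.g.~$\|F\|_{L^1_xL^2_t}=\int_0^\infty\|F(\cdot,x)\|_{L^2(\R)}dx$. By linearity we may assume that $f,g$ are real. We fix an even $\chi\in C_c^\infty(-1,1)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-\frac12,\frac12]$.

We use two classes of smooth coefficients on $\R_+$:
\begin{align*}
\mc B&:=\{c: |c^{(j)}(x)|\lesssim\langle x\rangle^{-j}\text{ for all }j\in\N_0\},\\
\mc W&:=\{w: |w^{(j)}(x)|\lesssim\langle x\rangle^{-1-j}\log^{-2}(2+x)\text{ for all }j\in\N_0\}.
\end{align*}
Both are invariant under $\partial_x$, $D$, and multiplication by elements of $\mc B$. Note that $\mc W\subset\mc B\cap L^1$.

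We identify $L^2(\R_+)$ with the even functions in $L^2(\R)$. As $V$ is even and all its derivatives are bounded, the domain of $A^n$ consists of the even functions in $H^{2n}(\R)$, and $\|(1+A)^nh\|_{L^2}\simeq\|h\|_{H^{2n}}$. Hence $\sqrt A$ preserves the space $\mc H$ of even functions in $\bigcap_nH^n(\R)$.

\section{Factorization of $A$}

\subsection{The zero energy solution}

We first collect the properties of the functions in Eq.~\eqref{eq:pq}.

\begin{lemma}\label{lem:phi}
The function $\phi$ is even and positive. On $\R_+$ we have
\[ \phi(x)\simeq\begin{cases}\langle x\rangle^{\frac12}\log(2+x)&\text{if $V$ is nonresonant,}\\ \langle x\rangle^{\frac12}&\text{if $V$ is resonant.}\end{cases} \]
In both cases $|p^{(j)}(x)|\lesssim\langle x\rangle^{-1-j}$ for all $j\in\N_0$, $xp(x)\to\frac12$ as $x\to\infty$, and $q\in\mc W$.
\end{lemma}

\begin{proof}
Evenness follows from that of $V$. Suppose $\phi(x_0)=0$ with $x_0>0$. Then $h:=1_{[0,x_0]}\phi$ lies in the form domain $H^1(\R_+)$ of $A$, and
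\[ \|\sqrt Ah\|_{L^2}^2=\int_0^{x_0}(\phi'^2+V\phi^2)\,dx=\phi\phi'\big|_0^{x_0}=0. \]
Thus $h\in\ker A\subset C^1(\R_+)$, which forces $\phi'(x_0)=0$ and hence $\phi\equiv0$. This contradiction shows $\phi>0$.

For $x\geq1$ write $\phi(x)=x^{\frac12}\psi(s)$ with $s=\log x$. Then
\[ \psi''=\eta\psi,\qquad \eta(s):=e^{2s}V(e^s)+\tfrac14,\qquad |\eta^{(j)}(s)|\lesssim e^{-\alpha s}. \]
Integrating twice, we get $|\psi(s)|\lesssim(1+s)(1+\int_0^s|\eta\psi|)$, and Gronwall's inequality gives $|\psi(s)|\lesssim1+s$. Therefore $\psi''=O(e^{-\alpha s/2})$, and there are constants $c_0,c_1$ with
\[ \psi'(s)=c_1+O(e^{-\alpha s/2}),\qquad\psi(s)=c_1s+c_0+O(e^{-\alpha s/2}). \]
If $c_0=c_1=0$, then $\psi(s)=\int_s^\infty(\tau-s)\eta(\tau)\psi(\tau)d\tau$, so that $\sup_{[s,\infty)}\psi\lesssim e^{-\alpha s}\sup_{[s,\infty)}\psi$. This is impossible for large $s$. Hence either $c_1>0$, which is the nonresonant case, or $c_1=0<c_0$, which is the resonant case. The bounds on $\phi$ follow.

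In both cases $r:=\psi'/\psi$ is $O((1+s)^{-1})$. Repeated differentiation of the Riccati equation $r'=\eta-r^2$ shows inductively that $r^{(j)}=O((1+s)^{-2})$ for all $j\geq1$. Now $xp(x)=\frac12+r(\log x)$, and $x^j\partial_x^j=D(D-1)\cdots(D-j+1)$ annihilates constants for $j\geq1$. Thus
\[ |x^j\partial_x^j(xp)|\lesssim\log^{-2}(2+x),\qquad x\geq1,\ j\geq1. \]
This says that $q\in\mc W$, and the claims on $p$ follow as well.
\end{proof}

\subsection{Sobolev and Hardy bounds}

From $p'+p^2=V$ we obtain
\begin{equation}\label{eq:fact}
-\partial_x^2+V=Q^*Q,\qquad Q^*:=-\partial_x-p.
\end{equation}
As $p$ is odd, $Q$ maps even functions to odd ones. The next lemma allows us to replace the nonlocal operator $\sqrt A$ by $Q$.

\begin{lemma}\label{lem:sob}
For all $k\in\N_0$ and $h\in\mc H$ we have $\|\sqrt Ah\|_{H^k}\simeq\|Qh\|_{H^k}$.
\end{lemma}

\begin{proof}
For $k=0$ the two sides are equal, by Eq.~\eqref{eq:fact} and $Qh(0)=0$. Since $p\in\mc B$, iterating $\|v\|_{H^{k+1}}\lesssim\|(\partial_x\pm p)v\|_{H^k}+\|v\|_{H^k}$ yields
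\[ \|v\|_{H^{k+1}}\simeq\|v\|_{L^2}+\|(\partial_x\pm p)v\|_{H^k}. \]
Assume the lemma for $k$ and apply it to $\sqrt Ah\in\mc H$. We find
\begin{align*}
\|\sqrt Ah\|_{H^{k+1}}&\simeq\|\sqrt Ah\|_{L^2}+\|Q\sqrt Ah\|_{H^k}\simeq\|\sqrt Ah\|_{L^2}+\|Ah\|_{H^k}\\
&=\|Qh\|_{L^2}+\|Q^*Qh\|_{H^k}\simeq\|Qh\|_{H^{k+1}}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:hardy}
Let $V$ be nonresonant, $w\in\mc W$, and $k\in\N_0$. Then
\[ \|wh\|_{H^k}\lesssim\|Qh\|_{H^k} \]
for all $h\in\mc S(\R)$.
\end{lemma}

\begin{proof}
Since $(h/\phi)'=Qh/\phi$, Cauchy-Schwarz and Lemma \ref{lem:phi} give
\[ |h(x)|^2\leq\phi(x)^2\int_x^\infty\frac{dy}{\phi(y)^2}\;\|Qh\|_{L^2}^2\lesssim\langle x\rangle\log(2+x)\|Qh\|_{L^2}^2. \]
The function $\langle x\rangle^{-1}\log^{-3}(2+x)$ is integrable, which settles $k=0$. The general case follows by induction from $(wh)'=(w'+pw)h+wQh$, because $w'+pw\in\mc W$.
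\end{proof}

\subsection{The first-order system}

Let $\mc T$ be the space of smooth $v:\R^2\to\R$ such that, for all $n,i,j\in\N_0$, the norm $\|\langle x\rangle^n\partial_t^i\partial_x^jv(t,x)\|_{L^2_x(\R)}$ is bounded by a polynomial in $|t|$. This space is invariant under $\partial_t$, $\partial_x$, $S$, and $Q$. It serves only to justify the computations below.

For even Schwartz data, the solution $u=\cos(t\sqrt A)f+\frac{\sin(t\sqrt A)}{\sqrt A}g$ is even in $x$ and belongs to $\mc T$. Indeed, the spectral theorem gives
\[ \|\partial_t^i\partial_x^ju(t,\cdot)\|_{L^2}\lesssim\langle t\rangle\|(f,g)\|_{H^N} \]
for some $N=N(i,j)$. By finite speed of propagation, multiplying the data by $1-\chi(\cdot/R)$ does not change $u$ in $|x|\geq R+|t|$. Hence the $L^2$-norm of $\partial_t^i\partial_x^ju(t,\cdot)$ over that region is $O(\langle t\rangle R^{-n})$ for all $R\geq1$ and every $n$.

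We call $\Psi=(a,b)$ \emph{admissible} if $a,b\in\mc T$ and $b(t,0)=0$ for all $t$. If $\Psi$ is admissible, so are $S\Psi$ and $\partial_t\Psi$. Define
\[ L:=\Sigma\partial_x+pJ,\quad P:=\partial_t-L,\qquad\Sigma:=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad J:=\begin{pmatrix}0&1\\-1&0\end{pmatrix}, \]
so that $L(a,b)=(-Q^*b,Qa)$, and put
\[ \nabla_Qv:=(\partial_tv,Qv). \]
By Eq.~\eqref{eq:fact}, $\nabla_Qu$ is an admissible solution of $P\Psi=0$.

We have the operator identities
\begin{equation}\label{eq:basic}
\partial_tS=(S+1)\partial_t,\qquad\partial_xS=(S+1)\partial_x,\qquad pS=(S+1)p-q,
\end{equation}
and they immediately give
\begin{equation}\label{eq:comm}
PS=(S+1)P+qJ,\qquad QS=(S+1)Q+q.
\end{equation}

\section{Local energy decay}\label{sec:led}

In this section $V$ may be resonant or nonresonant.

\subsection{The estimate at fixed frequency}

The following lemma is the analogue for $i\xi-L$ of the inequality $\|h\|_{L^\infty}^2\leq2\int|h||h'|$. The point is that the constant does not depend on $\xi$.

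\begin{lemma}\label{lem:ode}
For all $\xi\in\R\setminus\{0\}$ and all $\Psi=(a,b)\in H^1(\R_+,\C^2)$ with $b(0)=0$ we have
\[ \|\Psi\|_{L^\infty}^2\lesssim\int_0^\infty|\Psi|\,|(i\xi-L)\Psi|\,dx, \]
uniformly in $\xi$.
\end{lemma}

\begin{proof}
Put $G:=(i\xi-L)\Psi$, that is,
\[ a'=pa+i\xi b-G_2,\qquad b'=-pb+i\xi a-G_1. \]
Set $\nu:=|\Psi||G|$, $N:=\int_0^\infty\nu$, $E:=|a|^2+|b|^2$, and $z:=2\,\Im(a\bar b)$. Then $|z|\leq E$, and $E$ is bounded and tends to $0$ at infinity. The equations give
\begin{align}
(|a|^2)'&=2p|a|^2+\xi z+O(\nu),\label{eq:a}\\
(|b|^2)'&=-2p|b|^2-\xi z+O(\nu),\label{eq:b}\\
z'&=-2\xi(|a|^2-|b|^2)+O(\nu).\label{eq:z}
\end{align}
In particular,
\begin{equation}\label{eq:E}
E'=2p(|a|^2-|b|^2)+O(\nu).
\end{equation}
By Lemma \ref{lem:phi} there is a $K\geq1$ with $|p|\leq K/x$ and $|p'|\leq K/x^2$. Let $x_1:=4K/|\xi|$ and $x_0:=\delta x_1$, where $\delta\in(0,1)$ will be chosen last. The constants $C$ below are independent of $\xi$ and $\delta$.

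First let $x\geq x_1$. Here $|p/\xi|\leq\frac14$, and $\int_{x_1}^\infty|p'/\xi|\leq\frac14$. By Eqs.~\eqref{eq:z} and \eqref{eq:E},
\[ \Big(E+\frac p\xi z\Big)'=\frac{p'}\xi z+O(\nu). \]
Integration from $x$ to $\infty$ gives $E(x)\leq\frac12\sup_{[x_1,\infty)}E+CN$. Therefore $E\leq CN$ on $[x_1,\infty)$.

Next let $x_0\leq x\leq x_1$. Eq.~\eqref{eq:E} implies $(x^{2K}E)'\geq-Cx^{2K}\nu$, and integration from $x$ to $x_1$ gives
\[ E(x)\leq\delta^{-2K}(E(x_1)+CN)\leq C\delta^{-2K}N. \]

Finally let $0\leq x\leq x_0$. Since $p=\phi'/\phi$, Eqs.~\eqref{eq:a} and \eqref{eq:b} read
\[ (\phi^{-2}|a|^2)'=\phi^{-2}[\xi z+O(\nu)],\qquad(\phi^2|b|^2)'=\phi^2[-\xi z+O(\nu)]. \]
We integrate the first identity from $x$ to $x_0$, and the second from $0$ to $x$ using $b(0)=0$. In both cases only ratios $\phi(y)^2/\phi(y')^2$ with $y\leq y'$ appear, and these are bounded by Lemma \ref{lem:phi}. Hence
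\[ E(x)\leq C\big(E(x_0)+|\xi|x_0\|E\|_{L^\infty}+N\big). \]

Since $|\xi|x_0=4K\delta$, the three regions together yield
\[ \|E\|_{L^\infty}\leq C\delta\|E\|_{L^\infty}+C\delta^{-2K}N, \]
and it remains to choose $\delta$ so small that $C\delta\leq\frac12$.
\end{proof}

\subsection{The space-time estimate}

We combine Lemma \ref{lem:ode} with the energy identity. Set
\[ \|\Psi\|_X:=\|\Psi\|_{L^\infty_tL^2_x}+\|\Psi\|_{L^\infty_xL^2_t}. \]

\begin{proposition}\label{prop:led}
Every admissible $\Psi$ satisfies
\[ \|\Psi\|_X\lesssim\|\Psi(0,\cdot)\|_{L^2}+\|P\Psi\|_{L^1_xL^2_t}. \]
\end{proposition}

\begin{proof}
We may assume that $M:=\|P\Psi\|_{L^1_xL^2_t}$ is finite. For $\epsilon>0$ let $\Psi_\epsilon:=e^{-\epsilon|t|}\Psi$. This function and its first derivatives decay exponentially in $t$ with values in $L^2_x$. In particular, $Y:=\|\Psi_\epsilon\|_{L^\infty_xL^2_t}$ is finite by Sobolev embedding in $x$. We have
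\begin{equation}\label{eq:damped}
P\Psi_\epsilon=e^{-\epsilon|t|}P\Psi-\epsilon\operatorname{sgn}(t)\Psi_\epsilon.
\end{equation}

Note that $\int_0^\infty\Psi\cdot L\Psi\,dx=\int_0^\infty\partial_x(ab)\,dx=0$. We multiply Eq.~\eqref{eq:damped} by $\Psi_\epsilon$ and integrate over $x\geq0$ and over the times between $0$ and $t$. The damping term has the favorable sign both for $t>0$ and for $t<0$, and we obtain
\begin{equation}\label{eq:energy}
\|\Psi_\epsilon\|_{L^\infty_tL^2_x}^2+\epsilon\|\Psi_\epsilon\|_{L^2_{t,x}}^2\lesssim\|\Psi(0,\cdot)\|_{L^2}^2+MY.
\end{equation}

Now take the Fourier transform in $t$. For each $\xi$, the function $\widehat{\Psi_\epsilon}(\xi,\cdot)$ lies in $H^1(\R_+)$, its second component vanishes at $0$, and $(i\xi-L)\widehat{\Psi_\epsilon}=\widehat{P\Psi_\epsilon}$. We integrate the bound of Lemma \ref{lem:ode} over $\xi$. By Cauchy-Schwarz in $\xi$, Plancherel's theorem, and Eq.~\eqref{eq:damped},
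\[ Y^2\lesssim\int_0^\infty\|\Psi_\epsilon(\cdot,x)\|_{L^2_t}\|P\Psi_\epsilon(\cdot,x)\|_{L^2_t}\,dx\leq MY+\epsilon\|\Psi_\epsilon\|_{L^2_{t,x}}^2. \]
Together with Eq.~\eqref{eq:energy} this gives $\|\Psi_\epsilon\|_X^2\lesssim\|\Psi(0,\cdot)\|_{L^2}^2+M\|\Psi_\epsilon\|_X$. Hence $\|\Psi_\epsilon\|_X\lesssim\|\Psi(0,\cdot)\|_{L^2}+M$ uniformly in $\epsilon$, and we let $\epsilon\to0$.
\end{proof}

\section{Vector field bounds}

\subsection{Bounds for the first-order system}

At the level of the system, nonresonance is still not needed.

\begin{proposition}\label{prop:sys}
Let $\Psi$ be admissible with $P\Psi=0$. Then
\[ \|\partial_x^kS^m\partial_t^\ell\Psi\|_X\lesssim\sum_{j=0}^m\|D^j\Psi(0,\cdot)\|_{H^{k+\ell}} \]
for all $k,\ell,m\in\N_0$.
\end{proposition}

\begin{proof}
We begin with $k=\ell=0$. The class $\mc W$ contains $q$ and is invariant under $D$. Thus Eq.~\eqref{eq:comm} and induction on $m$ show that
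\[ PS^m\Psi=\sum_{j<m}w_{m,j}JS^j\Psi,\qquad w_{m,j}\in\mc W\subset L^1. \]
Since $S=D$ at $t=0$, Proposition \ref{prop:led} yields
\[ \|S^m\Psi\|_X\lesssim\|D^m\Psi(0,\cdot)\|_{L^2}+\sum_{j<m}\|w_{m,j}\|_{L^1}\|S^j\Psi\|_{L^\infty_xL^2_t}, \]
and the claim follows by induction on $m$.

Next, $\partial_t^n\Psi$ is an admissible solution with initial value $L^n\Psi(0,\cdot)$. The operator $L^n$ has order $n$ and coefficients in $\mc B$, and $D\partial_x=\partial_x(D-1)$. Therefore the case already proved gives
\begin{equation}\label{eq:time}
\|S^m\partial_t^n\Psi\|_X\lesssim\sum_{j=0}^m\|D^jL^n\Psi(0,\cdot)\|_{L^2}\lesssim\sum_{j=0}^m\|D^j\Psi(0,\cdot)\|_{H^n}.
\end{equation}

Finally, we trade space derivatives for time derivatives. Repeated use of the equation in the form $\partial_x\Psi=\Sigma(\partial_t-pJ)\Psi$ gives
\[ \partial_x^k\partial_t^\ell\Psi=\sum_{n\leq k+\ell}B_n\partial_t^n\Psi \]
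with matrices $B_n(x)$ whose entries lie in $\mc B$. By Eq.~\eqref{eq:basic} we have $\partial_x^kS^m=(S+k)^m\partial_x^k$. Hence $\partial_x^kS^m\partial_t^\ell\Psi$ is a linear combination of terms $(D^iB_n)S^j\partial_t^n\Psi$ with $j\leq m$ and $n\leq k+\ell$. The matrices $D^iB_n$ are bounded, so Eq.~\eqref{eq:time} finishes the proof.
\end{proof}

\subsection{Bounds for the wave equation}

It remains to interchange $S$ and $\nabla_Q$.

\begin{lemma}\label{lem:swap}
Let $V$ be nonresonant and $k,m\in\N_0$. Then
\[ \sum_{j=0}^m\|\nabla_QS^jv(t,\cdot)\|_{H^k}\simeq\sum_{j=0}^m\|S^j\nabla_Qv(t,\cdot)\|_{H^k}, \]
uniformly in $v\in\mc T$ and $t\in\R$.
\end{lemma}

\begin{proof}
By Eqs.~\eqref{eq:basic} and \eqref{eq:comm}, $\nabla_QSv=(S+1)\nabla_Qv+(0,qv)$. Iteration gives
\[ \nabla_QS^mv=(S+1)^m\nabla_Qv+\sum_{j<m}(0,\tilde w_{m,j}S^jv),\qquad\tilde w_{m,j}\in\mc W. \]
Hence, at any fixed time, Lemma \ref{lem:hardy} implies
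\[ \|\nabla_QS^mv-S^m\nabla_Qv\|_{H^k}\lesssim\sum_{j<m}\big[\|S^j\nabla_Qv\|_{H^k}+\|\nabla_QS^jv\|_{H^k}\big]. \]
Both inequalities now follow by induction on $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vf}]
Set $\Psi:=\nabla_Qu$, and recall that $\partial_t^\ell S^mu=(S+\ell)^m\partial_t^\ell u$ belongs to $\mc H$ at each time. By Lemma \ref{lem:sob}, the left-hand side in the theorem is comparable to $\|\nabla_Q(S+\ell)^m\partial_t^\ell u(t,\cdot)\|_{H^k}$. We apply Lemma \ref{lem:swap} to $\partial_t^\ell u$ at time $t$, then Proposition \ref{prop:sys}, and then Lemma \ref{lem:swap} to $u$ at time $0$:
\begin{align*}
\|\nabla_Q(S+\ell)^m\partial_t^\ell u(t,\cdot)\|_{H^k}&\lesssim\sum_{j=0}^m\|S^j\partial_t^\ell\Psi(t,\cdot)\|_{H^k}\\
&\lesssim\sum_{j=0}^m\|D^j\Psi(0,\cdot)\|_{H^{k+\ell}}\\
&\lesssim\sum_{j=0}^m\|\nabla_QS^ju(0,\cdot)\|_{H^{k+\ell}}.
\end{align*}
Since $\nabla_QS^ju(0,\cdot)=((D+1)^jg,QD^jf)$, a last application of Lemma \ref{lem:sob} gives the asserted bound.
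\end{proof}

\section{The resonant case}

This section is not needed for Theorem \ref{thm:vf}. We show that, in the presence of a resonance, the term $qu$ in $QSu$ cannot be controlled.

\begin{proof}[Proof of Theorem \ref{thm:res}]
Suppose that Eq.~\eqref{eq:false} holds. By Eq.~\eqref{eq:comm},
\[ qu=QSu-(S+1)Qu,\qquad QDf=(D+1)Qf+qf. \]
Proposition \ref{prop:sys} gives $\|(S+1)Qu(t,\cdot)\|_{L^2}\lesssim\|Qf\|_{L^2}+\|DQf\|_{L^2}$. With Lemma \ref{lem:sob} we therefore obtain
\begin{equation}\label{eq:false2}
\sup_{t\geq0}\|qu(t,\cdot)\|_{L^2}\lesssim\|Qf\|_{L^2}+\|DQf\|_{L^2}+\|qf\|_{L^2}.
\end{equation}

For $R\geq2$ let $\gamma_R(x):=\chi(\log\langle x\rangle/\log R)$ and $h_R:=\gamma_R\phi$. Then $Qh_R=\gamma_R'\phi$. By Lemma \ref{lem:phi} we have $\phi+|D\phi|\lesssim\langle x\rangle^{\frac12}$, and thus
\[ \|Qh_R\|_{L^2}^2+\|DQh_R\|_{L^2}^2\lesssim\frac1{\log^2R}\int_0^R\frac{dx}{\langle x\rangle}\lesssim\frac1{\log R}. \]
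Moreover $q\phi\in L^2$, so by dominated convergence
\[ \epsilon_R:=\|Qh_R\|_{L^2}+\|DQh_R\|_{L^2}+\|q(\phi-h_R)\|_{L^2}\to0\quad\text{as }R\to\infty. \]

Let $u_R:=\cos(t\sqrt A)h_R$. We apply Eq.~\eqref{eq:false2} to $f=h_{R'}-h_R$ and send $R'\to\infty$. Since $\phi$ is a static solution, finite speed of propagation shows that $u_{R'}=\phi$ on any given compact subset of $\R^2$ once $R'$ is large. Fatou's lemma then yields
\[ \sup_{t\geq0}\|q(\phi-u_R(t,\cdot))\|_{L^2}\lesssim\epsilon_R. \]
On the other hand, $u_R$ is the first component of $\nabla_Qv$, where $v$ solves Eq.~\eqref{eq:main} with data $(0,h_R)$. Proposition \ref{prop:led} gives $u_R\in L^\infty_xL^2_t$, and so $qu_R\in L^2_{t,x}$. In particular, $\liminf_{t\to\infty}\|qu_R(t,\cdot)\|_{L^2}=0$. It follows that $\|q\phi\|_{L^2}\lesssim\epsilon_R$ for all $R$, and hence $q\equiv0$. This contradicts $\int_0^\infty q\,dx=\lim_{x\to\infty}xp(x)=\frac12$.
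\end{proof}

\end{document}
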